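\documentclass[a4paper,11pt]{article}

\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[all]{xy}
\usepackage{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\Cg}{Cg}

\newcommand{\K}{\mathcal{K}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\HH}{\mathsf{H}}

\title{Congruence modularity and the two extension properties of quasivarieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In this paper, we show that the weak extension property of a quasivariety does not imply the extension property, and we determine all Mal'tsev conditions under which it does. A variety $\V$ is congruence modular if and only if the two properties agree for every quasivariety whose members are $\V$-algebras with additional operations. When $\V$ is not modular, our counterexample is relatively congruence meet-semidistributive, and it is finitely generated if $\V$ is locally finite. We also give a counterexample generated by a three-element algebra, and show that two elements are not enough.
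\end{abstract}

{\small\textit{2020 Mathematics Subject Classification.} 08C15, 08B05, 08B10, 08A30.}

\section{Introduction}

In a commutative ring, the radical of an intersection of two ideals is the intersection of their radicals. In a torsion-free abelian group, the same holds for the pure closures of subgroups. These are two instances of a single property of quasivarieties. If $\K$ is a quasivariety and $\theta$ is a congruence of $A\in\K$, there is a least congruence $\theta'\supseteq\theta$ whose quotient lies in $\K$. One says that $\K$ has the \textit{extension property} if
$$(\alpha\cap\beta)'=\alpha'\cap\beta'$$
for all congruences $\alpha$ and $\beta$ of its members. It has the \textit{weak extension property} if this equality holds whenever $\alpha\cap\beta$ is the identity relation.

Both properties appear in the commutator theory of Kearnes and McKenzie~\cite{KM}, who proved that relatively congruence modular quasivarieties have the extension property. The weak form later became central to the finite basis problem for quasi-identities. Continuing work of Pigozzi~\cite{pigozzi} and of Mar\'oti and McKenzie~\cite{MM}, Dziobiak, Mar\'oti, McKenzie and Nurakunov~\cite{DMMN} showed that, in a finite signature, a quasivariety with the weak extension property is finitely axiomatisable relative to any finitely generated quasivariety containing it. They also showed that relative congruence meet-semidistributivity implies the weak extension property.

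The two properties are known to be equivalent for quasivarieties satisfying a relative form of the Shifting Lemma (see~\cite[p.~482]{KM} and the discussion in~\cite{kearnes}). In particular, they are equivalent inside any congruence modular variety. This leaves the question whether they are always equivalent. To our recollection, a positive answer was conjectured by Dziobiak, and we know of no earlier example separating them.

We answer this question in the negative, and we prove that modularity is exactly what is needed for a positive answer. According to Theorem~\ref{main theorem}, from \textit{any} variety $\V$ which is not congruence modular, one obtains a counterexample by adding finitely many operations to three algebras of $\V$. Thus, a Mal'tsev condition makes the two properties equivalent if and only if it implies congruence modularity. No assumption of idempotence, linearity or local finiteness is made. The counterexamples are moreover relatively meet-semidistributive, so that the weak extension property cannot be replaced by the full one in the second result of~\cite{DMMN} quoted above.

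Section~\ref{section extension} contains the definitions and a short proof of the known modular case. The counterexample is built in Section~\ref{section construction} from three ingredients: a failure of the Shifting Lemma, ternary operations which detect non-trivial intersections of congruences, and a passage to an infinite power which packs these operations into a single one. The last step is what allows us to control ultrapowers. The theorem is proved in Section~\ref{section theorem}. In Section~\ref{section applications}, we apply it to some classical Mal'tsev conditions and give small counterexamples of a different kind. The smallest is the set $\{-1,0,1\}$ with its multiplication and a semilattice operation.

\section{The extension properties} \label{section extension}

Algebras are non-empty and their operations are finitary. We write $\Con A$ for the congruence lattice of $A$, $0_A$ for its least element and $\Cg(a,b)$ for the congruence generated by $(a,b)$. Two congruences are \textit{disjoint} if their intersection is $0_A$.

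A \textit{quasivariety} is a class of algebras defined by quasi-identities. The quasivariety $\Q(\mathcal{C})$ generated by a class $\mathcal{C}$ consists of the algebras which embed in a product of ultraproducts of members of $\mathcal{C}$~\cite[Theorem~V.2.25]{BS}. Hence $A$ belongs to $\Q(M_1,\dots,M_n)$ if and only if the homomorphisms from $A$ to ultrapowers of the $M_i$'s separate the elements of $A$. When the $M_i$'s are finite, no ultrapowers are needed and the quasivariety is called \textit{finitely generated}. The variety generated by a quasivariety $\K$ is the class $\HH(\K)$ of homomorphic images of its members.

Let $A$ be any algebra in the signature of $\K$. A congruence $\theta$ of $A$ is a \textit{$\K$-congruence} if $A/\theta\in\K$. These congruences are closed under arbitrary intersections. So each $\theta\in\Con A$ is contained in a least $\K$-congruence $\theta'$, and the $\K$-congruences form a lattice $\Con_{\K}A$ in which the join of $\alpha$ and $\beta$ is $(\alpha\vee\beta)'$.

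\begin{definition} \cite{KM,DMMN}
A quasivariety $\K$ has the \textit{extension property} (EP) if $\alpha'\cap\beta'=(\alpha\cap\beta)'$ for all $A\in\K$ and $\alpha,\beta\in\Con A$. It has the \textit{weak extension property} (WEP) if $\alpha'\cap\beta'=0_A$ for all $A\in\K$ and all disjoint $\alpha,\beta\in\Con A$.
\end{definition}

\begin{lemma} \label{basic}
Let $\K$ be a quasivariety.
\begin{enumerate}
\item \label{basic preimage} If $f\colon A\rightarrow D$ is a surjective homomorphism and $\theta\in\Con D$, then $f^{-1}(\theta)'=f^{-1}(\theta')$.
\item \label{basic variety} If $\K$ has EP, then $\alpha'\cap\beta'=(\alpha\cap\beta)'$ for all $D\in\HH(\K)$ and $\alpha,\beta\in\Con D$.
\item \label{basic one side} If $\alpha'\cap\beta\subseteq(\alpha\cap\beta)'$ for all $A\in\K$ and $\alpha,\beta\in\Con A$, then $\K$ has EP. If this inclusion holds whenever $\alpha$ and $\beta$ are disjoint, then $\K$ has WEP.
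\end{enumerate}
\end{lemma}

\begin{proof}
The map $f^{-1}$ is an isomorphism from $\Con D$ onto the interval above $\ker f$, and corresponding congruences have isomorphic quotients. This gives the first statement, and the second follows by choosing $A$ in $\K$. For the third one, two applications of the inclusion give
$$\beta'\cap\alpha'\subseteq(\beta\cap\alpha')'\subseteq(\alpha\cap\beta)',$$
and the reverse inclusion always holds. If $\alpha$ and $\beta$ are disjoint, the first application shows that $\alpha'$ and $\beta$ are disjoint, so only disjoint pairs are involved.
\end{proof}

A lattice is \textit{meet-semidistributive} if $x\wedge z=y\wedge z$ implies $(x\vee y)\wedge z=x\wedge z$. A quasivariety $\K$ is \textit{relatively meet-semidistributive} if $\Con_{\K}A$ is meet-semidistributive for each $A\in\K$.

\begin{theorem} \cite{DMMN} \label{RSD implies WEP}
Every relatively meet-semidistributive quasivariety has WEP.
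\end{theorem}

We will use congruence modularity through the Shifting Lemma.

\begin{theorem} \cite{day,gumm} \label{shifting}
A variety $\V$ is congruence modular if and only if the following holds for all $A\in\V$, all $\alpha,\beta,\gamma\in\Con A$ with $\alpha\cap\beta\subseteq\gamma$ and all $a,b,c,d\in A$: if $(a,b),(c,d)\in\beta$, $(a,c),(b,d)\in\alpha$ and $(a,b)\in\gamma$, then $(c,d)\in\gamma$.
\end{theorem}

The next proposition is a special case of the result of Kearnes and McKenzie mentioned in the introduction. We include a direct proof, in which the modular law is used only once.

\begin{proposition} \cite{KM} \label{modular case}
If a quasivariety $\K$ has WEP and $\Con A$ is modular for each $A\in\K$, then $\K$ has EP.
\end{proposition}

\begin{proof}
Let $A\in\K$ and $\alpha,\beta\in\Con A$. We put $\gamma=(\alpha\cap\beta)'$, $\delta=\gamma\cap\beta$ and $\theta=\alpha\vee\delta$. Since $\alpha\cap\beta\subseteq\delta\subseteq\beta$, the modular law gives $\theta\cap\beta=\delta$. Consider the subalgebra
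$$R=\{(a/\delta,b) \mid (a,b)\in\beta\}$$
of $A/\delta\times A$, with its surjective projections $p\colon R\rightarrow A/\delta$ and $q\colon R\rightarrow A$. As $\gamma\cap\beta=\delta$, the homomorphism $(a/\delta,b)\mapsto(a/\gamma,b)$ embeds $R$ in $A/\gamma\times A$. Thus $R\in\K$. As $\theta\cap\beta=\delta$, the congruences $p^{-1}(\theta/\delta)$ and $\ker q$ are disjoint. By WEP and Lemma~\ref{basic}.\ref{basic preimage}, so are $p^{-1}(\theta'/\delta)$ and $\ker q$.

Now let $(a,b)\in\alpha'\cap\beta$. The elements $(a/\delta,b)$ and $(b/\delta,b)$ of $R$ are related by both $p^{-1}(\theta'/\delta)$ and $\ker q$, so they are equal. Hence $\alpha'\cap\beta\subseteq\delta\subseteq(\alpha\cap\beta)'$, and Lemma~\ref{basic}.\ref{basic one side} applies.
\end{proof}

\section{Quasivarieties over a non-modular variety} \label{section construction}

We say that a quasivariety $\K$ is \textit{over} a variety $\V$ if its signature contains that of $\V$ and the corresponding reducts of its members belong to $\V$. In this section, we fix a variety $\V$ which is not congruence modular and we construct a quasivariety $\K_{\V}$ over it.

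\subsection{Squares}

We first put a failure of the Shifting Lemma in coordinates. Similar pentagons on direct products have been used to study Taylor's modularity conjecture; see Opr\v{s}al~\cite{oprsal} and the work of McGarry and Valeriote discussed there. The coordinates of an element $p\in X\times Y$ are denoted by $p_X$ and $p_Y$.

\begin{definition}
A \textit{square} in $\V$ consists of two algebras $X,Y\in\V$, each with two chosen distinct elements denoted by $0$ and $1$, a subdirect product $P\leqslant X\times Y$ with projections $\pi_X$ and $\pi_Y$, and a congruence $\gamma\subseteq\ker\pi_X$ of $P$, such that
$$\{0,1\}\times\{0,1\}\subseteq P,\qquad ((0,0),(0,1))\in\gamma \qquad\text{and}\qquad ((1,0),(1,1))\notin\gamma.$$
We then write $B=P/\gamma$, and $\rho\colon B\rightarrow X$ for the homomorphism induced by $\pi_X$.
\end{definition}

\begin{lemma} \label{square exists}
There is a square in $\V$. If $\V$ is locally finite, there is one in which $P$ is finite.
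\end{lemma}

\begin{proof}
Let $A$, $\alpha,\beta,\gamma$ and $a,b,c,d$ violate the condition of Theorem~\ref{shifting}. They still do so if we replace $\gamma$ by $\gamma\cap\beta$ and restrict everything to the subalgebra generated by $a,b,c,d$. So we may assume that $\alpha\cap\beta\subseteq\gamma\subseteq\beta$ and that $A$ is generated by four elements. Put $X=A/\beta$ and $Y=A/\alpha$, and let $P\cong A/(\alpha\cap\beta)$ be the image of $A$ in $X\times Y$, with the congruence induced by $\gamma$. We choose $0=a/\beta$ and $1=c/\beta$ in $X$, and $0=a/\alpha$ and $1=b/\alpha$ in $Y$. The images of $a,b,c,d$ are then $(0,0)$, $(0,1)$, $(1,0)$ and $(1,1)$. The first two are congruent and the last two are not. This also forces $0\neq1$ in both $X$ and $Y$.
\end{proof}

\subsection{Test operations}

Given a square, we call an operation on the set $P$ \textit{admissible} if it preserves the three equivalence relations $\ker\pi_X$, $\ker\pi_Y$ and $\gamma$. Such an operation induces operations on $X$, $Y$ and $B$, which we denote by the same symbol. If $\varphi$ is a statement, $[\varphi]$ stands for the element $1$ if $\varphi$ is true and for the element $0$ otherwise.

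\begin{definition}
A \textit{test set} for a square is a set $T$ of admissible ternary operations such that, for all $a,b,c,d\in B$ with $\rho(a)=\rho(b)$:
\begin{itemize}
\item[(T1)] $t(c,c,a)=t(c,c,b)$ for every $t\in T$;
\item[(T2)] if $a\neq b$ and $c\neq d$, then $t(c,d,a)\neq t(c,d,b)$ for some $t\in T$.
\end{itemize}
\end{definition}

\begin{lemma} \label{tests exist}
Every square has a test set, which can be chosen finite if $P$ is finite.
\end{lemma}

\begin{proof}
For $u\in P$, let $S_u=\{p_Y \mid (p,u)\in\gamma\}\subseteq Y$. Since $\gamma\subseteq\ker\pi_X$ and an element of $P$ is determined by its two coordinates, we have
\begin{equation} \label{fibre}
p_Y\in S_u \iff (p,u)\in\gamma \qquad\text{for all } p\in P \text{ with } p_X=u_X.
\end{equation}
For $u,v\in P$, we define two operations with values in $\{0,1\}\times\{0,1\}\subseteq P$. Inside the brackets, commas stand for conjunctions:
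\begin{align*}
s_{u,v}(p,q,r)&=\bigl(\,[p_X=u_X,\ q_X\neq u_X,\ r_X=v_X],\ \ [r_Y\in S_v]\,\bigr),\\
t_{u,v}(p,q,r)&=\bigl(\,[p_X=u_X,\ q_X=u_X,\ r_X=v_X],\ \ [p_Y\in S_u,\ q_Y\notin S_u,\ r_Y\in S_v]\,\bigr).
\end{align*}
Let $T$ be the set of all these operations. It is finite if $P$ is.

The first coordinate of each value depends only on the first coordinates of the arguments, and similarly for the second one. Thus $\ker\pi_X$ and $\ker\pi_Y$ are preserved. Suppose now that $p$, $q$ and $r$ are changed within their $\gamma$-classes. The first coordinate of the value does not change. If it is $0$, the old and new values are $\gamma$-related because $((0,0),(0,1))\in\gamma$. If it is $1$, then (\ref{fibre}) shows that the second coordinate depends only on the $\gamma$-classes of the arguments, so the two values are equal. Hence the operations are admissible.

For (T1), observe that $s_{u,v}(p,p,r)$ always has first coordinate $0$, so its $\gamma$-class is constant. Moreover,
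$$t_{u,v}(p,p,r)=([p_X=u_X,\ r_X=v_X],\,0)$$
depends on $r$ only through $r_X$.

For (T2), write $c=u/\gamma$, $d=q/\gamma$, $a=v/\gamma$ and $b=r/\gamma$. We have $r_X=v_X$ and $(r,v)\notin\gamma$, so $r_Y\notin S_v$ by (\ref{fibre}). If $q_X\neq u_X$, then
$$s_{u,v}(u,q,v)=(1,1)\qquad\text{and}\qquad s_{u,v}(u,q,r)=(1,0).$$
If $q_X=u_X$, then $q_Y\notin S_u$ by (\ref{fibre}), and
$$t_{u,v}(u,q,v)=(1,1)\qquad\text{and}\qquad t_{u,v}(u,q,r)=(1,0).$$
In both cases, the two values have different images in $B$.
\end{proof}

When $T$ is infinite, there is no reason for (T2) to pass to ultrapowers. We avoid this difficulty by changing the square.

\begin{proposition} \label{finite tests}
There is a square in $\V$ which has a finite test set. If $\V$ is locally finite, there is such a square in which $P$ is finite.
\end{proposition}

\begin{proof}
The locally finite case follows from Lemmas~\ref{square exists} and~\ref{tests exist}. In general, these lemmas give a square with a test set $T_0$. Choose an infinite set $J$ with $|J|\geqslant|T_0|$ and a surjection
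$$J\longrightarrow T_0\times J\times J,\qquad j\longmapsto(t_j,k_j,l_j).$$
The subdirect product $P^J\leqslant X^J\times Y^J$, with the pointwise congruence $\gamma^J$ and the constant tuples $0$ and $1$, is again a square. Its quotient $P^J/\gamma^J$ is $B^J$, which is mapped to $X^J$ by applying $\rho$ pointwise. We define a ternary operation $t$ on $P^J$ by
$$t(p,q,r)(j)=t_j\bigl(p(k_j),q(k_j),r(l_j)\bigr).$$
It is admissible and satisfies (T1), since this is true of each $t_j$. Let $a,b,c,d\in B^J$ be as in (T2). There are $k,l\in J$ with $c(k)\neq d(k)$ and $a(l)\neq b(l)$. Since $\rho(a(l))=\rho(b(l))$, some $f\in T_0$ satisfies
$$f(c(k),d(k),a(l))\neq f(c(k),d(k),b(l)).$$
So $t(c,d,a)$ and $t(c,d,b)$ differ at any index $j$ with $(t_j,k_j,l_j)=(f,k,l)$. Therefore $\{t\}$ is a test set.
\end{proof}

\subsection{The quasivariety $\K_{\V}$}

From now on, we fix a square and a finite test set $T$ as in Proposition~\ref{finite tests}. We add to the signature of $\V$ a ternary symbol for each $t\in T$, a quaternary symbol $m$ and a unary symbol $e$. On $P$, the last two are interpreted by
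$$m(p,q,r,s)=([p_X\neq q_X,\ r_X\neq s_X],\,0)\qquad\text{and}\qquad e(p)=(0,\,[p_Y=1]).$$
Both preserve the projection kernels. They also preserve $\gamma$, since $m$ depends only on first coordinates and the values of $e$ lie in a single $\gamma$-class. Thus $P$, $X$, $Y$ and $B$ become algebras in the enlarged signature.

We need one more algebra $C$. Its $\V$-reduct is $Y\times Y$, and we write $\sigma\colon C\rightarrow Y$ for the first projection. Its new operations are
\begin{align*}
t(x,y,z)&=\bigl(t(\sigma(x),\sigma(y),\sigma(z)),\,0\bigr) \qquad (t\in T),\\
e(x)&=\bigl(e(\sigma(x)),\,0\bigr),\\
m(x,y,z,w)&=\bigl(0,\,[x\neq y,\ z\neq w]\bigr).
\end{align*}
As $m$ is constantly $0$ on $Y$, the map $\sigma$ preserves them. So all the arrows below are surjective homomorphisms in the enlarged signature.
$$\xymatrix{B \ar@{->>}[rd]_-{\rho} & P \ar@{->>}[l] \ar@{->>}[d]^-{\pi_X} \ar@{->>}[r]^-{\pi_Y} & Y & C \ar@{->>}[l]_-{\sigma} \\ & X &&}$$

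\begin{definition}
We put $\K_{\V}=\Q(X,B,C)$.
\end{definition}

This is a quasivariety over $\V$. The identity
\begin{equation} \label{m identity}
m(x,x,z,w)=m(x,y,z,z)
\end{equation}
holds in $P$ and in $C$, and therefore in $\K_{\V}$. In addition, $X$ and $C$ satisfy
\begin{equation} \label{m detects}
m(x,y,z,w)=m(x,x,z,w) \ \Longrightarrow\ (x=y \text{ or } z=w).
\end{equation}
Expressing a disjunction by equations in this way is a standard device for relatively congruence distributive quasivarieties~\cite{CD}. Here it is available on $X$ and $C$ but not on $B$, where the test operations will replace it.

\begin{proposition} \label{not EP}
The quasivariety $\K_{\V}$ does not have EP.
\end{proposition}

\begin{proof}
The quasi-identity
$$m(x,y,x,y)=m(x,x,x,y)\ \Longrightarrow\ e(x)=e(y)$$
holds in $X$ and $C$ by (\ref{m detects}), and in $B$ because $e$ is constant there. So it holds in $\K_{\V}$. In $Y$, the operation $m$ is constant, while $e(0)=0$ and $e(1)=1$. Consequently, every $\K_{\V}$-congruence of $Y$ contains the pair $(0,1)$.

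Since $P$ is a subalgebra of $X\times Y$ and $Y$ is a quotient of $C$, the algebra $P$ belongs to the variety $\HH(\K_{\V})$. Consider its disjoint congruences $\alpha=\ker\pi_Y$ and $\beta=\ker\pi_X$. By Lemma~\ref{basic}.\ref{basic preimage}, the pair $((1,0),(1,1))$ lies in $\alpha'$. It also lies in $\beta$. On the other hand, $P/\gamma=B\in\K_{\V}$, so $(\alpha\cap\beta)'\subseteq\gamma$ does not contain this pair. We conclude by Lemma~\ref{basic}.\ref{basic variety}.
\end{proof}

\section{The characterisation theorem} \label{section theorem}

It remains to show that $\K_{\V}$ has WEP. We will obtain this, together with relative meet-semidistributivity, by constructing pseudo-complements which are $\K_{\V}$-congruences.

\subsection{Pseudo-complements in $\K_{\V}$}

The second case of the next proof rests on the familiar fact that disjoint congruences centralise each other.

\begin{lemma} \label{separation}
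Let $A\in\K_{\V}$ and let $a,b\in A$ be distinct. There is a homomorphism $h$ from $A$ to a member of $\K_{\V}$ such that $h(a)\neq h(b)$ and $\ker h$ contains every congruence disjoint from $\Cg(a,b)$.
\end{lemma}

\begin{proof}
Let $\G$ be the class of ultrapowers of $X$ and of $C$, and $\B$ the class of ultrapowers of $B$. The homomorphisms from $A$ to members of $\G\cup\B$ separate the elements of $A$. By {\L}o\'s's theorem, the members of $\G$ satisfy (\ref{m detects}). For each ultrapower $B^*$ of $B$, the map $\rho$ induces a homomorphism $\rho^*\colon B^*\rightarrow X^*$ to the corresponding ultrapower of $X$. Since $T$ is finite, (T1) and (T2) are first-order properties of the two-sorted structure $(B,X,\rho)$. They therefore hold for $(B^*,X^*,\rho^*)$ as well.

Put $\beta=\Cg(a,b)$. In each of the two cases below, we first choose $h$. We then consider a congruence $\alpha$ disjoint from $\beta$ and a pair $(c,d)\in\alpha$, and we prove that $h(c)=h(d)$.

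\smallskip
\textit{Case 1: some homomorphism from $A$ to a member of $\G$ separates $a$ and $b$.} Let $h$ be such a homomorphism. The element $m(c,d,a,b)$ is $\alpha$-related to $m(c,c,a,b)$ and $\beta$-related to $m(c,d,a,a)$. The last two elements are equal by (\ref{m identity}). Since $\alpha\cap\beta=0_A$, we get
$$m(c,d,a,b)=m(c,c,a,b).$$
Applying $h$ and using (\ref{m detects}) with $h(a)\neq h(b)$, we obtain $h(c)=h(d)$.

\smallskip
\textit{Case 2: every homomorphism from $A$ to a member of $\G$ identifies $a$ and $b$.} Then some homomorphism $h$ from $A$ to a member of $\B$ separates $a$ and $b$. Moreover, every homomorphism $g\colon A\rightarrow B^*$ with $B^*\in\B$ satisfies
\begin{equation} \label{same fibre}
\rho^*(g(a))=\rho^*(g(b)),
\end{equation}
because the codomain of $\rho^*g$ is in $\G$.

Let $t\in T$. The elements $t(c,c,a)$ and $t(c,c,b)$ are identified by every homomorphism to a member of $\G$, since $a$ and $b$ are. They are also identified by every homomorphism to a member of $\B$, by (\ref{same fibre}) and (T1). So they are equal in $A$, and
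$$t(c,d,a)\mathrel{\alpha}t(c,c,a)=t(c,c,b)\mathrel{\alpha}t(c,d,b).$$
The two outer elements are also $\beta$-related, whence $t(c,d,a)=t(c,d,b)$. It follows that
$$t(h(c),h(d),h(a))=t(h(c),h(d),h(b))$$
for every $t\in T$. Since $h(a)\neq h(b)$ and (\ref{same fibre}) holds for $g=h$, condition (T2) gives $h(c)=h(d)$.
\end{proof}

\begin{proposition} \label{WEP holds}
The quasivariety $\K_{\V}$ has WEP and is relatively meet-semidistributive.
\end{proposition}

\begin{proof}
Let $A\in\K_{\V}$ and $\beta\in\Con A$. For each $(a,b)\in\beta$ with $a\neq b$, choose a homomorphism as in Lemma~\ref{separation}. Let $\beta^{\perp}$ be the intersection of their kernels, with $\beta^{\perp}=A\times A$ if $\beta=0_A$. Then $\beta^{\perp}$ is a $\K_{\V}$-congruence, it is disjoint from $\beta$, and it contains every congruence disjoint from $\beta$.

If $\alpha\cap\beta=0_A$, we thus have $\alpha'\subseteq\beta^{\perp}$ and so $\alpha'\cap\beta=0_A$. This proves WEP by Lemma~\ref{basic}.\ref{basic one side}.

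Next, let $\alpha_1$, $\alpha_2$ and $\beta$ be $\K_{\V}$-congruences with $\alpha_1\cap\beta=\alpha_2\cap\beta=\delta$. As $A/\delta\in\K_{\V}$, we may assume that $\delta=0_A$. Then $\beta^{\perp}$ contains $\alpha_1$ and $\alpha_2$, and hence $(\alpha_1\vee\alpha_2)'$. This congruence is therefore disjoint from $\beta$.
\end{proof}

\subsection{Proof of the characterisation theorem}

We can now put the pieces together.

\begin{theorem} \label{main theorem}
For any variety $\V$, these three conditions are equivalent:
\begin{enumerate}
\item \label{main 1} $\V$ is congruence modular;
\item \label{main 2} every quasivariety over $\V$ with the weak extension property has the extension property;
\item \label{main 3} every relatively meet-semidistributive quasivariety over $\V$ has the extension property.
\end{enumerate}
If they fail, there is a common counterexample to~\ref{main 2} and~\ref{main 3} which has finitely many additional operation symbols and is generated by three algebras. These algebras can be taken finite if $\V$ is locally finite.
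\end{theorem}

\begin{proof}
The congruence lattice of an algebra is a sublattice of the congruence lattice of any of its reducts. So, if $\V$ is congruence modular, the members of any quasivariety over $\V$ have modular congruence lattices. Hence \ref{main 1} implies \ref{main 2} by Proposition~\ref{modular case}. Theorem~\ref{RSD implies WEP} shows that \ref{main 2} implies \ref{main 3}.

If $\V$ is not congruence modular, Propositions~\ref{not EP} and~\ref{WEP holds} show that $\K_{\V}=\Q(X,B,C)$ is a counterexample to both \ref{main 2} and \ref{main 3}. Its additional symbols are $m$, $e$ and those in the finite set $T$. When $\V$ is locally finite, $P$ was chosen finite in Proposition~\ref{finite tests}, so that $X$, $B$ and $C$ are finite.
\end{proof}

The additional operations cannot be omitted from the statement. For instance, the variety of semilattices is not congruence modular, but its only subquasivarieties are itself and the trivial one, and every variety has EP.

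\section{Applications and examples} \label{section applications}

The terms witnessing a Mal'tsev condition in $\V$ also witness it in every quasivariety over $\V$. By Theorem~\ref{main theorem}, a Mal'tsev condition therefore forces WEP to imply EP if and only if it implies congruence modularity. For example, Polin's variety is locally finite and not congruence modular, although it is congruence $4$-permutable and satisfies a non-trivial congruence identity~\cite{polin,DF}. So there is a finitely generated quasivariety with WEP but without EP which generates a variety with these last two properties.

We end with counterexamples which occur naturally, without adding any operation. The hypothesis of the first lemma is taken from the finite basis theorem of Mar\'oti and McKenzie~\cite{MM}, and we claim no novelty for this lemma.

\begin{lemma} \label{semilattice WEP}
Let $M$ be a finite algebra with a semilattice term operation. If all quotients of subalgebras of $M$ belong to $\K=\Q(M)$, then $\K$ has WEP.
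\end{lemma}

\begin{proof}
Let $\alpha$ and $\beta$ be disjoint congruences of $A\in\K$. By Lemma~\ref{basic}.\ref{basic one side}, it suffices to prove that $\alpha'\cap\beta=0_A$.

Assume first that $A$ is finite, and suppose that $\alpha'\cap\beta$ contains an atom $\mu$ of $\Con A$. Congruence lattices of semilattices are meet-semidistributive~\cite{papert}, and hence so is $\Con A$. There is thus a largest congruence $\nu$ disjoint from $\mu$, and $\alpha\subseteq\nu$. Choose $h\colon A\rightarrow M$ with $\mu\not\subseteq\ker h$. As $\mu$ is an atom, $\ker h\subseteq\nu$. So $A/\nu$ is a quotient of a subalgebra of $M$, and $\nu$ is a $\K$-congruence. This yields $\mu\subseteq\alpha'\subseteq\nu$, a contradiction.

In general, $A$ is the directed union of its finite subalgebras $S$. The congruences $(\alpha|_S)'$ increase with $S$, so their union $\theta$ is a congruence of $A$ containing $\alpha$. A quasi-identity involves only finitely many variables and premises, so $A/\theta\in\K$ and $\alpha'\subseteq\theta$. By the finite case, $\theta$ is disjoint from $\beta$.
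\end{proof}

We say that $\K$ has an \textit{absorbing zero} if its signature has exactly one constant $0$ and each basic operation takes the value $0$ as soon as one of its arguments is $0$. This is expressed by identities, so it also holds in $\HH(\K)$.

\begin{lemma} \label{zero lemma}
Let $\K$ be a quasivariety with an absorbing zero and with EP. If $D\in\HH(\K)$ has a subalgebra $S\in\K$, then the least $\K$-congruence of $D$ identifies no two distinct elements of $S$.
\end{lemma}

\begin{proof}
Put $N=(D\times\{0\})\cup(\{0\}\times D)$ and $A=N\cup\{(s,s) \mid s\in S\}$. A basic operation of $D\times D$ takes its value in $N$ whenever one of its arguments is in $N$. It follows that $A$ is a subalgebra of $D\times D$, and that the map $h\colon A\rightarrow S$ sending $(s,s)$ to $s$ and $N$ to $0$ is a homomorphism.

Let $\alpha$ and $\beta$ be the kernels of the two projections $A\rightarrow D$, which are surjective. Suppose that $r,s\in S$ are identified by the least $\K$-congruence of $D$. By Lemma~\ref{basic}, the pair $((r,r),(s,s))$ belongs to
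$$\alpha'\cap\beta'=(\alpha\cap\beta)'=(0_A)'\subseteq\ker h.$$
Hence $r=s$.
\end{proof}

The \textit{flat extension} $G^{\flat}$ of a group $G$ is the algebra $(G\cup\{0\};\,\cdot\,,\wedge,0)$, where $0$ is a new element which is absorbing for the multiplication, $x\wedge x=x$, and $x\wedge y=0$ for $x\neq y$. Quasivarieties and varieties of flat algebras are studied in~\cite{JMM,jackson}. The quotient of $G^{\flat}\times G^{\flat}$ used below is a standard construction in that theory.

\begin{theorem} \label{flat groups}
For every non-trivial finite group $G$, the quasivariety $\Q(G^{\flat})$ has WEP but not EP.
\end{theorem}

\begin{proof}
The flat extension of any group is simple. Indeed, if a congruence relates $x\neq0$ to some $y\neq x$, it relates $x=x\wedge x$ to $x\wedge y=0$, and by multiplication it relates every element to $0$. The subalgebras of $G^{\flat}$ are $\{0\}$ and the flat extensions of the subgroups of $G$. Their quotients are thus trivial or embeddable in $G^{\flat}$, and Lemma~\ref{semilattice WEP} gives WEP.

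Let $D=(G\times G)^{\flat}$. It is the quotient of $G^{\flat}\times G^{\flat}$ obtained by collapsing all pairs with a zero coordinate, so $D\in\HH(\Q(G^{\flat}))$. Since $D$ is simple and has more elements than $G^{\flat}$, every homomorphism $D\rightarrow G^{\flat}$ is constant. The least $\Q(G^{\flat})$-congruence of $D$ is therefore $D\times D$. But $D$ has a subalgebra isomorphic to $G^{\flat}$, so EP fails by Lemma~\ref{zero lemma}.
\end{proof}

For $G=\{1,-1\}$, we obtain the three-element algebra announced in the introduction. This size is optimal.

\begin{proposition}
If $M$ has two elements and $\Q(M)$ has WEP, then $\Q(M)$ has EP.
\end{proposition}

\begin{proof}
Let $M=\{0,1\}$. By Post's classification~\cite{post}, one of the following three cases occurs.

In the first case, $M$ has one of the term operations $x+y+z \pmod 2$, $x\wedge(y\vee z)$, $x\vee(y\wedge z)$, or the majority operation. Then $M$ generates a congruence modular variety (see~\cite{baker} for the second and third operations), and Proposition~\ref{modular case} applies.

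In the second case, $M$ is term equivalent to a set, a pointed set, or a semilattice with possibly one or both of its elements as constants. Every member of the variety generated by $M$ then embeds in a power of $M$. So $\Q(M)$ is a variety and has EP.

In the third case, $M$ is essentially unary, and its term operations include the negation or both constants. On $M^2$, let $\alpha$ identify only $(0,0)$ with $(1,1)$, and let $\beta$ identify only $(0,1)$ with $(1,0)$. These are disjoint congruences. No homomorphism $M^2\rightarrow M$ identifies $(0,0)$ with $(1,1)$, so $\alpha'$ is the full relation. Thus $\Q(M)$ does not have WEP.
\end{proof}

\end{document}
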